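# An elementary proof of the intrinsic formality theorem for zigzag algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zigzag algebra of a finite tree is intrinsically formal exactly when the tree is of type ADE and the characteristic is good. We give a short proof that can be checked by hand. It uses no Koszul duality, no dg algebras, no Gröbner bases and no earlier result on preprojective algebras.

## 1. Introduction

Let $k$ be a field and $\Gamma$ a finite tree. The zigzag algebra $Z=Z(\Gamma)$ of [HK] is graded and has the following basis:

- the vertex idempotents $e_i$, in degree $0$;
- two opposite arrows for each edge, in degree $1$;
- one element $c_i\in e_iZe_i$ for each vertex, in degree $2$.

The product of two arrows is $c_i$ if they form a closed walk at $i$, and is zero otherwise. We compose from left to right.

An *$A_\infty$-deformation* of $Z$ is a unital $A_\infty$-structure on $Z$ with zero differential and the given product. The algebra is *intrinsically formal* if every deformation is $A_\infty$-isomorphic to the trivial one, which has no higher operations. The *bad* primes are $2$ in type $D$; $2,3$ for $E_6$ and $E_7$; and $2,3,5$ for $E_8$. Type $A$ has none.

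**Theorem.** *$Z(\Gamma)$ is intrinsically formal if and only if $\Gamma$ is of type ADE and $\operatorname{char}k$ is not bad. In all other cases there is a nontrivial deformation with just one nonzero higher structure constant, in an operation with at most $12$ inputs.*

### Previous work

Seidel–Thomas [ST] treated type $A$, Etgü–Lekili [EL] types $A$ and $D$, and Lekili–Ueda [LU] type $E$ in characteristic $0$, using matrix factorisations. Liu and Wang [LW] proved the equivalence over every field, and theirs is the simplest complete proof I know.

They pass to the Ginzburg dg algebra by derived Koszul duality and Keller's invariance theorem for Hochschild cohomology. A cofibrant bimodule resolution then identifies the obstruction groups with graded pieces of $\Lambda/[\Lambda,\Lambda]$, where $\Lambda$ is the preprojective algebra. To obtain nontrivial deformations they apply Koszul duality again, to deformed dg algebras.

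For $\Lambda/[\Lambda,\Lambda]$ itself, and hence for the bad primes, they quote Malkin–Ostrik–Vybornov [MOV, Thm. 1.4] and Schedler [Sch, Thm. 13.1.1]. The former prove vanishing in good characteristic type by type. The latter computes the whole space, using Gröbner generating sets in type $E$. Kaplan [Kap] checks nonzero classes for $D_4,E_6,E_8$ directly, with the Diamond Lemma and, for $E_8$, a computer.

### What is new

The equivalence is known. The contribution here is its proof, which has three steps.

1. A degree count and two explicit coboundaries relate deformations of $Z$ directly to traces on $\Lambda$. Nontriviality follows because a symmetric form pairs to zero with an alternating one (§2). This replaces all of the dg machinery.
2. One construction gives all the nonzero traces needed, both for non-Dynkin trees and in bad characteristic. Each case involves at most two cyclic words (§3).
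3. One calculation, starting from three relations, proves vanishing for $E_6,E_7,E_8$ together (§4).

The only background is the standard material on Hochschild cochains recalled in §2.

Several ideas are borrowed. The role of $\Lambda/[\Lambda,\Lambda]$ and the reduction to extended Dynkin subtrees come from [LW]. The three loops at the centre of a star and the syllables $xy,xy^2$ come from [MOV]. The classes that detect the bad primes appear in [Sch, Kap]. No result from these papers is assumed.

## 2. Formality and traces

### Notation

Orient $\Gamma$ arbitrarily, and choose signs $\varepsilon_i=\pm1$ that differ at adjacent vertices. Put $\omega_i=\varepsilon_ic_i$. For an oriented edge $\alpha:i\to j$, let $\alpha^*$ be $\varepsilon_i$ times the opposite arrow. From now on the *arrows* are the $\alpha$ and $\alpha^*$. Their only nonzero products in $Z$ are
$$\alpha\alpha^*=\omega_i,\qquad \alpha^*\alpha=-\omega_j .$$
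Define $\lambda:Z^2\to k$ by $\lambda(\omega_i)=1$ for all $i$. Then $\langle a,b\rangle=\lambda(ab)$ is an **alternating** form on $Z^1$.

In the path algebra on these arrows, put
$$\rho_i=\sum_{\alpha\text{ from }i}\alpha\alpha^*-\sum_{\alpha\text{ to }i}\alpha^*\alpha=\sum_{ab\text{ closed at }i}\langle a,b\rangle\,ab .$$
The preprojective algebra $\Lambda$ is the quotient of the path algebra by all the $\rho_i$.

Let $C_n$ be the vector space with basis the closed walks of length $n$. For $n\ge2$, a *trace of length $n$* is a linear form $T$ on $C_n$ such that

- **(T1)** $T(ap)=T(pa)$ for each closed walk $ap$ with first arrow $a$;
- **(T2)** $T(\rho_iw)=0$ for each vertex $i$ and each closed walk $w$ of length $n-2$ at $i$.

Thus $T$ is invariant under rotation and kills every closed expression $p\rho_iq$. In particular it factors through the image of $C_n$ in $\Lambda$.

### Standard background

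We write $A_\infty$-operations $b_n$, of degree $2-n$, and components $f_n$ of morphisms, of degree $1-n$, with the signs of the bar construction [Kel]. We take $b_2(a,a')=(-1)^{|a|-1}aa'$. Koszul signs are computed from the numbers $|a|-1$, so no signs occur when all inputs are arrows.

If $g$ is a Hochschild cochain with $n-1$ inputs and degree $2-n$, its differential is given on arrows by
$$\delta g(a_1,\dots,a_n)=a_1g(a_2,\dots,a_n)+g(a_1,\dots,a_{n-1})a_n-\sum_{j=1}^{n-1}g(a_1,\dots,a_ja_{j+1},\dots,a_n).\tag{1}$$

We use two general facts.

**(H1)** Put $R=Z^0$ and $J=Z^1\oplus Z^2$. A *reduced cochain* is an $R$-bimodule map $J^{\otimes_Rn}\to Z$, regarded as a multilinear map on $Z$ that vanishes when an input lies in $R$. *Reduced cochains form a subcomplex that computes Hochschild cohomology.*

This holds because $R$ is a product of copies of $k$, so that $Z\otimes_RJ^{\otimes_R\bullet}\otimes_RZ$ is a projective bimodule resolution of $Z$ [Cib].

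**(H2)** (Kadeishvili [Kad].) *If, for all $n\ge3$, every Hochschild cocycle with $n$ inputs and degree $2-n$ is a coboundary, then the algebra is intrinsically formal.*

Indeed, the first nonzero higher operation $b_n$ is a cocycle, so $b_n=\delta g$ with $g$ normalised. Transporting the structure along the map with components $f_1=\mathrm{id}$ and $f_{n-1}=g$ removes $b_n$ and preserves the lower operations. Now repeat. The composite converges because the step for $n$ changes only components with at least $n-1$ inputs.

### The criterion

**Proposition.** *$Z$ is intrinsically formal if and only if every trace of length $n\ge3$ is zero.*

*Proof.* Let $n\ge3$. The space $J^{\otimes_Rn}$ lies in degrees $\ge n$, while $Z$ lies in degrees $\le2$. So a reduced cochain with $n$ inputs and degree $2-n$ can be nonzero only on $n$ arrows forming a closed walk. These cochains therefore form a copy of $C_n$. A closed walk $w$ at $i$ corresponds to the cochain $\widehat w$ that sends $w$ to $\omega_i$ and all other basis tensors to $0$.

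By the same count, every reduced cochain with $n+1$ inputs and degree $2-n$ is zero. Hence $\delta\widehat w=0$.

*Suppose that all traces of length $\ge3$ vanish.* Then $C_n$ is spanned by the elements $ap-pa$ and $\rho_iw$ of (T1) and (T2). Each of these is a coboundary. To see this, define a reduced cochain $g$ by one of the following values, let it vanish on all other basis tensors, and apply (1):
$$
\begin{aligned}
g(p)&=\text{the arrow opposite to }a &&\text{gives}\quad \delta g=\pm(\widehat{ap}-\widehat{pa}),\\
g(\omega_i,w)&=\omega_i &&\text{gives}\quad \delta g=-\widehat{\rho_iw}.
\end{aligned}
$$
Here a walk used as an input stands for its sequence of arrows. By (H1) and (H2), $Z$ is intrinsically formal.

*Conversely, suppose that $T(w_0)\ne0$* for a trace $T$ and a closed walk $w_0$ of length $n\ge3$. Put $b_n=\widehat{w_0}$, and let all other higher operations vanish. This is a unital $A_\infty$-structure. Indeed $\delta b_n=0$, and inserting $b_n$ into itself gives zero, because $b_n$ takes values in $Z^2$ and vanishes when an input lies in $Z^2$.

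Assume that $f$ is an $A_\infty$-isomorphism from the trivial deformation to this one. Then $f_1$ is a graded algebra automorphism of $Z$. After precomposing with its inverse, we may assume $f_1=\mathrm{id}$. For a walk $p=a_1\cdots a_m$ write $f(p)=f_m(a_1,\dots,a_m)\in Z^1$. On a closed walk $w=a_1\cdots a_n$, the morphism identity reads
$$b_n(w)+\sum_{w=pq}f(p)f(q)=\sum_{j=1}^{n-1}f_{n-1}(a_1,\dots,a_ja_{j+1},\dots,a_n),$$
where $p$ and $q$ have positive length.

Multiply by $T(w)$ and sum over $w$. On the right, collect the terms that have the same walk $p$ before $a_j$ and the same walk $q$ after $a_{j+1}$. This gives a sum of terms $T(p\rho_iq)\,f_{n-1}(p,\omega_i,q)$, all of which vanish. Applying $\lambda$ to the left side, we get
$$T(w_0)+\sum_{(p,q)}T(pq)\,\langle f(p),f(q)\rangle=0 .$$
Since $T(pq)=T(qp)$ and the form is alternating, the terms $(p,q)$ and $(q,p)$ cancel for $p\ne q$, and the terms with $p=q$ vanish. Thus $T(w_0)=0$, a contradiction. ∎

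As $Z$ does not depend on the orientation, we may choose any orientation when applying the Proposition.

## 3. Constructing traces

For $r\le s\le t$, let $S(r,s,t)$ be the star with centre $o$ and three arms with $r-1$, $s-1$ and $t-1$ edges. We orient it away from $o$. The ADE trees are
$$A_t=S(1,1,t),\qquad D_{t+2}=S(2,2,t),\qquad E_{t+3}=S(2,3,t)\ \text{ with }t=3,4,5.$$

A trace on a subtree extends to a trace on $\Gamma$: give it the value zero on all walks not contained in the subtree. So it suffices to treat the following minimal cases.

- An ADE tree in bad characteristic $2$, $3$ or $5$ contains $S(2,2,2)$, $S(2,3,3)$ or $S(2,3,5)$, respectively.
- A tree with two branch vertices, or with a vertex of valency $\ge4$, contains a tree of type $\widetilde D$. This is a chain $v_1,\dots,v_m$, with $m\ge1$, together with two leaves attached at $v_1$ and two more at $v_m$.
- Any other non-ADE tree is a star with $r\ge3$, or with $r=2$ and $s\ge4$, or with $(r,s)=(2,3)$ and $t\ge6$. It contains $S(3,3,3)$, $S(2,4,4)$ or $S(2,3,6)$, respectively.

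**The construction.** Label the oriented edges by linear forms in noncommuting variables $x,y$. We require that, at each vertex other than a leaf, the incoming and outgoing labels have the same sum. For a walk $w$, let $\pi(w)\in k\langle x,y\rangle$ be the ordered product of the labels of its unstarred arrows. A closed walk of length $2d$ in a tree has exactly $d$ such arrows.

Let $\tau$ be a $k$-valued function on the cyclic words of length $d$ in $x,y$, extended linearly, and put $T=\tau\circ\pi$ on $C_{2d}$. Then (T1) holds. Condition (T2) holds at each non-leaf $i$, because $\pi(\rho_i)=0$. Only the leaves remain to be checked.

**Type $\widetilde D$.** Orient all edges from the first pair of leaves towards the second pair. Label each pair of leaf edges $x,y$, and label the chain edges $x+y$. Take $d=2$, with $\tau(xy)=1$ and $\tau(x^2)=\tau(y^2)=0$.

At a leaf $i$ there is only one closed walk $w$ of length $2$, and $\pi(\rho_iw)$ is $\pm x^2$ or $\pm y^2$. So $T$ is a trace. It takes the value $1$ on a closed walk of length $4$ that visits both leaves of the first pair.

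**Stars.** Label the edges of the three arms by $x$, $y$ and $z=-x-y$, respectively, and take $d=t$.

Let $w$ be a closed walk of length $2t-2$ at the leaf $i$ of the first arm. If $w$ avoids $o$, then $\pi(w)=x^{t-1}$. Otherwise, after its last visit to $o$, it stays in that arm and makes at least $r-1$ outward steps. In both cases $\pi(w\rho_i)=-\pi(w)x$ ends in $x^r$. At the other two leaves it ends in $y^s$ or $z^t$ in the same way.

Hence $T$ is a trace provided that $\tau$ is supported on the cyclic words containing neither $x^r$ nor $y^s$, and satisfies the single equation $\tau\big((x+y)^t\big)=0$. In the table, every such cyclic word of length $t$ occurs, and its coefficient is its number of distinct rotations.

| Tree | $(r,s,t)$ | Equation |
|---|---|---|
| $D_4$ | $(2,2,2)$ | $2\,\tau(xy)=0$ |
| $E_6$ | $(2,3,3)$ | $3\,\tau(xy^2)=0$ |
| $E_8$ | $(2,3,5)$ | $5\,\tau(xyxy^2)=0$ |
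| $\widetilde E_6$ | $(3,3,3)$ | $3\,\tau(x^2y)+3\,\tau(xy^2)=0$ |
| $\widetilde E_7$ | $(2,4,4)$ | $2\,\tau(xyxy)+4\,\tau(xy^3)=0$ |
| $\widetilde E_8$ | $(2,3,6)$ | $2\,\tau(xyxyxy)+3\,\tau(xy^2xy^2)=0$ |

The first three equations have nonzero solutions in characteristic $2$, $3$ and $5$, respectively. Each of the last three has two unknowns, so it has a nonzero solution over every field. Moreover $\tau\ne0$ implies $T\neq0$, since every word in $x,y$ is the image under $\pi$ of a product of $2$-cycles at $o$.

All these traces have length between $4$ and $12$. By the Proposition and its proof, this gives the "only if" part and the last sentence of the Theorem.

## 4. Vanishing of traces in good characteristic

Let $\Gamma=S(r,s,t)$. We work in $\Lambda$. For linear combinations $p,q$ of closed walks of the same positive length, write $p\equiv q$ if all traces agree on them. We must show that $w\equiv0$ for every closed walk $w$ of positive length.

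Now let $x,y,z\in\Lambda$ denote the $2$-cycles at $o$ along the three arms, with the value $0$ for an empty arm. As before, $\pi(w)$ is the word in $x,y,z$ that records the arm of each outward step of $w$.

**Lemma.** *For a closed walk $w$ of positive length, $w\equiv\pi(w)$. If $w$ is based at $o$, then $w=\pi(w)$ in $\Lambda$.*

*Proof.* Suppose that $w$ reaches distance $\ge2$ from $o$. Choose a farthest point on $w$, and rotate $w$ if this point is its base point. There $w$ contains $\beta\beta^*$, where $\beta$ starts at a vertex $i\ne o$. If $\alpha$ is the oriented edge into $i$, the relation $\rho_i=0$ says $\beta\beta^*=\alpha^*\alpha$.

This substitution preserves the word $\pi(w)$ and lowers the sum of the distances from $o$ along the walk. By repeating it we reach, up to rotation, a product of $2$-cycles at $o$. Rotating $w$ only rotates $\pi(w)$, and no rotation is needed if $w$ is based at $o$. ∎

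It follows that
$$x+y+z=0,\qquad x^r=y^s=z^t=0,\qquad x^d\equiv y^d\equiv z^d\equiv0\quad(d\ge1).\tag{2}$$
The first relation is $\rho_o=0$. For the others, let $\gamma$ be the last edge of an arm, so that $\gamma^*\gamma=0$. For the second, apply the Lemma to the walk that goes straight from $o$ to the leaf, traverses $\gamma^*\gamma$, and returns straight to $o$. For the third, apply it to $(\gamma^*\gamma)^d$.

By the Lemma and (2), it remains to show that every word in $x,y$ involving both letters is $\equiv0$.

**Type $A$.** Here $x=y=0$.

**Type $D$.** Here $x^2=y^2=0$, so up to rotation only the words $(xy)^m$ remain. We have $2(xy)^m\equiv(x+y)^{2m}\equiv0$, and $2$ is invertible.

**Type $E$.** Here $x^2=y^3=0$ and $t\le5$, and both $2$ and $3$ are invertible. Write $x=\alpha\alpha^*$, where $\alpha^*\alpha=0$, and put
$$u=\alpha^*y\,\alpha,\qquad v=\alpha^*y^2\alpha .$$
Rotate a word involving both letters so that it starts with $\alpha^*$. It then becomes zero or a word in $u,v$.

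Give $u$ weight $2$ and $v$ weight $3$. Expanding $\alpha^*(x+y)^{m-1}\alpha$ gives the sum of all words of weight $m$ in $u,v$. By (2), this sum is zero for $m>t$. Taking $m=6,7,8$ gives
$$u^3+v^2=0,\qquad u^2v+uvu+vu^2=0,\qquad u^4+uv^2+vuv+v^2u=0.\tag{3}$$
Consequently
$$v^2=-u^3,\qquad vuv=u^4,\qquad vu^2v=-u^2v^2-u(vuv)=0 .$$

The element $u^3=-v^2$ commutes with $u$ and $v$. So every $vu^jv$ is a scalar multiple of $u^{j+3}$, and we can remove the letters $v$ from any word two at a time. Up to rotation, only the words $u^m$ with $m\ge1$ and $u^mv$ with $m\ge0$ remain.

*The words $u^mv$ with $m\ge2$.* Multiplying the middle relation of (3) by $u^{m-2}$ gives $3u^mv\equiv0$.

*The words $u^m$ with $m\ge4$.* We have
$$u^4=vuv\equiv uv^2=-u^4,\qquad u^5=-u^2v^2\equiv-vu^2v=0,\qquad u^6=vuvu^2\equiv u(vu^2v)=0 .$$
These computations remain valid after multiplication by any power of $u^3$, since it commutes with $u$ and $v$. Hence $u^m\equiv0$ for all $m\ge4$.

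*The five remaining words.* Expand $(x+y)^d\equiv0$ for $d=2,\dots,6$, counting rotations of cyclic words as in the table. This gives
$$2u\equiv0,\qquad 3v\equiv0,\qquad 2u^2\equiv0,\qquad 5uv\equiv0,\qquad -u^3=2u^3+3v^2\equiv0 .$$
This settles every case except $uv$ in characteristic $5$. That characteristic is allowed only for $E_6$ and $E_7$, where $t\le4$. There the weight $5$ relation $uv+vu=0$ also holds, so $2uv\equiv0$.

Thus all traces of positive length vanish for an ADE tree in good characteristic. By the Proposition, $Z(\Gamma)$ is intrinsically formal. This completes the proof of the Theorem. ∎
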